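# A short proof of the minimal model theorem for Rota–Baxter systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin, Wang and Zhou constructed the minimal model of the operad of Rota–Baxter systems. We give a short, self-contained proof of their theorem, valid over any commutative ring. After filtering by depth, the model splits into finite complexes indexed by bracketed words. One induction computes their homology from the faces of a simplex. The identity $\partial^2=0$ follows from one equation for a triangular $2\times2$ matrix.

## 1. Known results and what is new

A *Rota–Baxter system* [B1] is an associative algebra with two linear operators $R,S$ such that
$$X(a)X(b)=X\big(R(a)b+aS(b)\big)\qquad\text{for }X=R\text{ and }X=S.$$
Let $\mathfrak{RBS}$ be the nonsymmetric operad with this presentation. Qin, Wang and Zhou defined an explicit dg operad $\mathfrak{RBS}_\infty$. They proved that, over a field of characteristic zero, it is the minimal model of $\mathfrak{RBS}$ [QWZ, Theorem 3.4].

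Theirs is the only proof I know. It uses an order on tree monomials to degenerate the relations to $(ab)c$, $R(R(a)b)$ and $S(R(a)b)$. It then introduces a second order and "effective divisors", and constructs and verifies a contracting homotopy [QWZ, Appendix B]. The identity $\partial^2=0$ is checked by cancelling ten families of terms [QWZ, Appendix A].

Related results use similar tools. Wang and Zhou proved the analogue for Rota–Baxter algebras [WZ]. They also record an alternative proof, due to Dotsenko, based on the resolutions of monomial operads in [DK]. The recent Lie analogue [CWZ] uses a monomial order, effective trees and algebraic Morse theory.

The proof below makes two simplifications.

1. **Acyclicity.** We keep the other side of each relation, $X(a)X(b)$. A single integer, the depth, selects these terms, and they do not couple $R$ to $S$. What remains is a computation with the faces of a simplex. No monomial order, Gröbner basis, Morse matching or homotopy on trees is needed.
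2. **The identity $\partial^2=0$.** The differential on the operators is one matrix equation. The obstruction to $\partial^2=0$ can be read off from a constant entry of the matrix, so it vanishes.

The homological inputs are the Künneth formula, elementary facts about finite filtrations, and the contractibility of a cone. We use no result of [QWZ] or [DK], and we do not assume that the associative operad is Koszul.

## 2. The theorem

Fix a commutative ring $\Bbbk$. Operads are nonsymmetric and homologically graded, and $1$ denotes the identity operation. We write $f(g_1,\dots,g_k)$ for the result of grafting $g_1,\dots,g_k$ onto $f$, in this order. The letter $X$ stands for $R$ or $S$.

Let $P$ be the free graded operad on generators
$$m_n\quad(n\ge2,\ \deg m_n=n-2),\qquad R_n,\ S_n\quad(n\ge1,\ \deg X_n=n-1),$$
where the subscript is the arity. It has a basis of planar trees with vertices labelled by generators. Vertices labelled $R_n$ or $S_n$ are *operator vertices*. Define a derivation $\partial$ of degree $-1$ by
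$$\partial m_n=\sum_{j=2}^{n-1}\ \sum_{i=1}^{n-j+1}(-1)^{i+j(n-i)}\,m_{n-j+1}\circ_i m_j,\tag{1}$$
$$\begin{aligned}\partial X_n={}&\sum(-1)^{\alpha}\,m_k(X_{l_1},\dots,X_{l_k})\\&+\sum(-1)^{\beta}\,X_{r_1}\circ_i m_p(R_{r_2},\dots,R_{r_j},1,S_{r_{j+1}},\dots,S_{r_p}).\end{aligned}\tag{2}$$
The first sum runs over $l_1+\dots+l_k=n$ with $k\ge2$. The second runs over $r_1+\dots+r_p=n$ with $p\ge2$, $1\le j\le p$ and $1\le i\le r_1$. All $l_s$ and $r_s$ are positive, and
$$\alpha=1+\sum_{s=1}^k(k-s)(l_s-1),$$
$$\beta=1+i+(n-r_1+1)(r_1-i)+\sum_{s=2}^j(r_s-1)+\sum_{s=2}^p(r_s-1)(p-s).$$
This is the dg operad $\mathfrak{RBS}_\infty$ of [QWZ, §3], with the same signs.

**Theorem.** *We have $\partial^2=0$, and $(P,\partial)$ is a minimal model of $\mathfrak{RBS}$ in the sense of [DV, QWZ]. That is:*

*(a) The map $P\to\mathfrak{RBS}$ sending $m_2,R_1,S_1$ to the product, $R$ and $S$, and all other generators to zero, is a surjective quasi-isomorphism.*

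*(b) The differential of each generator is a linear combination of trees with at least two vertices.*

*(c) The space of generators decomposes as $\bigoplus_{i\ge1}M_{(i)}$, with $\partial M_{(i+1)}$ contained in the suboperad generated by $M_{(1)},\dots,M_{(i)}$.*

Section 3 proves (a)–(c), given $\partial^2=0$. Section 4 proves $\partial^2=0$ independently.

## 3. Minimality and homology

Part (b) is visible in (1) and (2). For (c), let $M_{(i)}$ be spanned by the generators of degree $i-1$. This works because $\partial$ lowers degree and no generator has negative degree.

The degree-zero part of $P$ is free on $m_2,R_1,S_1$. A tree of degree one has exactly one vertex labelled $m_3$, $R_2$ or $S_2$. So the boundaries of degree zero form the ideal generated by
$$\partial m_3=m_2\circ_2m_2-m_2\circ_1m_2,$$
$$\partial X_2=-m_2(X_1,X_1)+X_1\big(m_2(R_1,1)+m_2(1,S_1)\big).$$
These are the defining relations of $\mathfrak{RBS}$. Thus $H_0(P)=\mathfrak{RBS}$, and the map in (a) is the projection $P\to H_0(P)$. It remains to show that $P$ has no homology in positive degrees.

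### 3.1. Shape and depth

Define *words* and *atoms* recursively. A word is a nonempty finite string of atoms. An atom is either the symbol $*$ or an expression $R(v)$ or $S(v)$, where $v$ is a word.

Every tree has a *shape*, which is a word. The tree $1$ has shape $*$. If $T_1,\dots,T_k$ have shapes $u_1,\dots,u_k$, then

- $m_k(T_1,\dots,T_k)$ has shape $u_1\cdots u_k$;
- $X_k(T_1,\dots,T_k)$ has shape $X(u_1)\cdots X(u_k)$.

Let $C_u$ be the span of the finitely many trees of shape $u$.

The *depth* of a tree is the sum, over its leaves, of the number of operator vertices on the path from the leaf to the root. It depends only on the shape: count the pairs of brackets around each $*$.

Let $d$ be the derivation obtained from $\partial$ by omitting the second sum in (2). Every term of $d$ preserves shape, and hence depth. Every omitted term strictly increases depth. Indeed, it replaces $X_n$ by a tree in which every input has at least one operator vertex below it and, since $p\ge2$, some input has two.

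The differential $\partial$ preserves both the number $N$ of leaves and the sum $w$ of the arities of the operator vertices. For fixed $N$ and $w$, the depth is at most $Nw$. Hence $P$ is a direct sum of complexes, each with a finite decreasing filtration by depth, and
$$\operatorname{gr}(P,\partial)=\bigoplus_u\,(C_u,d).$$
By the long exact homology sequence, it suffices to show that each $C_u$ has homology only in degree zero.

### 3.2. The complex of a word

Call a word *reduced* if it contains no subword $R(v)R(v')$ or $S(v)S(v')$, at any level of nesting. For example, $u=R(*)R(*)$ is not reduced, and $C_u$ is the acyclic complex $R_2\mapsto-m_2(R_1,R_1)$.

The degree-zero trees of shape $u$ differ only in how products are parenthesised. By the formula for $dm_3$, they all have the same class $[u]$ in $H_0(C_u)$, and this class spans $H_0(C_u)$.

**Lemma.** *If $u$ is reduced, then $H_*(C_u)$ is free of rank one on $[u]$. Otherwise $H_*(C_u)=0$.*

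*Proof.* We use induction on the number of symbols in $u$. Write $u=a_1\cdots a_n$ as a string of atoms. The case $n=1$ follows from $C_*=\Bbbk\cdot1$ and $C_{X(v)}=X_1\circ_1C_v\cong C_v$. So let $n\ge2$.

Let $F_q\subseteq C_u$ be spanned by the trees whose root vertex has degree at most $q$. Applying $d$ at the root lowers the degree of the root, and applying it elsewhere leaves the root unchanged. Therefore $\bigoplus_qF_q/F_{q-1}$ is the direct sum of the tensor product complexes
$$m_k\otimes C_{u_1}\otimes\dots\otimes C_{u_k}\qquad(u=u_1\cdots u_k,\ k\ge2),$$
together with one more summand
$$X_n\otimes C_{v_1}\otimes\dots\otimes C_{v_n}\qquad\text{if }u=X(v_1)\cdots X(v_n).$$

By induction, each factor $C_{u_i}$ or $C_{v_i}$ is a bounded complex of free modules whose homology is free and lies in degree zero. By the Künneth formula, $F_q/F_{q-1}$ has homology only in degree $q$. Exactly as for cellular homology, $H_*(C_u)$ is then the homology of the complex
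$$E_q=H_q(F_q/F_{q-1}).$$
Its differential is the connecting map: apply $d$ at the root, and keep the terms whose root has degree $q-1$.

If some atom $a_i$ is not reduced, every summand has an acyclic factor. Then $E=0$, as required. Assume from now on that all the $a_i$ are reduced.

Let $G=\{1,\dots,n-1\}$ be the set of gaps between consecutive atoms. Let $B\subseteq G$ consist of the gaps whose two neighbouring atoms both begin with $R$ or both begin with $S$. Then $u$ is reduced exactly when $B=\varnothing$, and the extra summand occurs exactly when $B=G$.

Cutting $u$ at a nonempty set of gaps $J=\{j_1<\dots<j_{k-1}\}$ gives a factorisation $u=u_1\cdots u_k$ and a class
$$e_J=m_k\otimes[u_1]\otimes\dots\otimes[u_k]\in E_{|J|-1}.$$
The factors are all reduced if and only if $J\supseteq B$. Otherwise $e_J=0$. So $E$ has as a basis the $e_J$ with $J\neq\varnothing$ and $J\supseteq B$, together with $f=X_n\otimes[v_1]\otimes\dots\otimes[v_n]$ when $B=G$.

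The terms of (1) and (2) that contribute to the differential of $E$ are $(-1)^im_{k-1}\circ_im_2$ and $-m_n(X_1,\dots,X_1)$. With $e_\varnothing=0$, they give
$$de_J=\sum_i(-1)^i\,e_{J\setminus\{j_i\}},\qquad df=-e_G.$$
Up to an overall sign, the first formula is the boundary map of the simplex $\Delta$ with vertex set $G$. There are three cases.

- **$B=\varnothing$.** Then $E$ is the chain complex of $\Delta$. Its homology is $\Bbbk$ in degree zero.
- **$\varnothing\ne B\ne G$.** Then $E$ is the chain complex of $\Delta$ relative to the subcomplex of faces not containing $B$. Both are cones with apex any vertex of $G\setminus B$, so $E$ is acyclic.
- **$B=G$.** Then $E$ has basis $f,e_G$, and $df=-e_G$, so $E$ is acyclic. $\square$

This proves (a).

## 4. The differential squares to zero

It is known that $(R,S)$ is a Rota–Baxter system exactly when its graph, the set of matrices $\left(\begin{smallmatrix}R(a)&a\\0&S(a)\end{smallmatrix}\right)$, is closed under multiplication; see [D] and [B2, §2.1]. We apply the same idea to the generators of $P$.

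### 4.1. Removing the signs

We use the standard operadic suspension. For $f\in P(a)$ and $g\in P(b)$, put
$$|f|=\deg f-a+1,\qquad f\bullet_ig=(-1)^{(b-1)(a-i)+(a-1)|g|}\,f\circ_ig.$$
This is a graded operad structure on the same modules, and the same map $\partial$ is a derivation of it. Now $|m_n|=-1$ and $|X_n|=0$. Passing from $\circ$ to $\bullet$ introduces the following sign exponents, modulo $2$.

- In (1), the exponent is $(j-1)(n-j+1-i)+n-j\equiv1+i+j(n-i)$.
- In the first sum of (2), it is $\sum_s(l_s-1)(k-s)=\alpha-1$.
- In the second sum, grafting onto $m_p$ contributes the last two sums in $\beta$. Grafting the result onto $X_{r_1}$ contributes $(n-r_1)(r_1-i)+r_1-1$, which is congruent to the rest of $\beta$.

So the coefficients in the three sums become $-1$, $-1$ and $+1$. For the rest of this section we use the new grading and compositions.

### 4.2. One matrix equation

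Work in $\prod_nP(n)$; all sums below are finite in each arity. Put $f\{g\}=\sum_if\bullet_ig$, and
$$x=\sum_nm_n,\qquad y=\sum_nR_n,\qquad z=\sum_nS_n,\qquad\Phi=\begin{pmatrix}y&1\\0&z\end{pmatrix},$$
$$t=\sum_{p\ge2}\sum_{j=1}^pm_p(\underbrace{y,\dots,y}_{j-1},1,\underbrace{z,\dots,z}_{p-j}).$$
The elements $x$ and $t$ are odd, and the entries of $\Phi$ are even.

Let $\partial$ and $(-)\{g\}$ act on matrices entry by entry. Evaluate an operation $f$ of arity $k$ on matrices by the rule of matrix multiplication:
$$f(A_1,\dots,A_k)_{ij}=\sum_{i_1,\dots,i_{k-1}}f\big((A_1)_{ii_1},(A_2)_{i_1i_2},\dots,(A_k)_{i_{k-1}j}\big).$$
For $f=\sum_kf_k$ with $f_k\in P(k)$, write $f[\Phi]=\sum_kf_k(\Phi,\dots,\Phi)$. Write $f[\Phi;\Psi]$ for the sum of all terms obtained from this by replacing one $\Phi$ with $\Psi$.

Formulas (1) and (2) now read
$$\partial x=-x\{x\},\qquad\partial\Phi=\Phi\{t\}-x[\Phi].\tag{3}$$
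Indeed, the diagonal entries of the matrix equation are (2). Its upper right entry is $0=t-t$, and its lower left entry is $0=0$.

Associativity of grafting gives
$$(x\{x\})[\Phi]=x\big[\Phi;x[\Phi]\big],\qquad(x[\Phi])\{t\}=x\big[\Phi;\Phi\{t\}\big].\tag{4}$$
No signs occur, because $\Phi$ is even. For odd $g$ we also have
$$(f\{g\})\{g\}=f\{g\{g\}\},\tag{5}$$
because the terms with the two copies of $g$ on different inputs of $f$ cancel in pairs.

By (3) and (5), $\partial^2x=(x\{x\})\{x\}-x\{x\{x\}\}=0$. By (3) and (4),
$$\partial(x[\Phi])=(\partial x)[\Phi]-x[\Phi;\partial\Phi]=-x\big[\Phi;\,x[\Phi]+\partial\Phi\big]=-(x[\Phi])\{t\}.$$
Hence, by (3) and (5),
$$\partial^2\Phi=\big(\partial\Phi+x[\Phi]\big)\{t\}+\Phi\{\partial t\}=\Phi\big\{t\{t\}+\partial t\big\}.$$
The upper right entry of $\Phi$ is $1$, so the upper right entry of this equation says that $0=t\{t\}+\partial t$. Substituting this back gives $\partial^2\Phi=0$.

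Thus the derivation $\partial^2$ vanishes on all generators, so $\partial^2=0$. This completes the proof of the theorem. $\square$

**Remark.** The filtration in §3.1 and the lemma also show that the reduced words form a basis of $\mathfrak{RBS}$. Compare Qiu and Chen [QC], who obtain a basis of the free Rota–Baxter system by Gröbner–Shirshov methods.
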